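\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bc}{\mathbb C}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\aaa}{\mathbb A}
\newcommand{\ddd}{\mathbb D}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{K\"ahlerian K3 surfaces marked by only one Niemeier lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikulin proved that each of twenty one Niemeier lattices is the only
one which marks some K\"ahlerian K3 surface. We give a short proof
based on a single lattice of rank five. It covers all twenty three
Niemeier lattices with roots, including the two cases which he
conjectured.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Primitive embeddings into definite unimodular lattices were proposed
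as a tool for K3 surfaces by Nikulin \cite[Remark 1.14.7]{Nik1} (1979).
Kond\=o \cite{Kon} (1998) used embeddings into the Niemeier lattices
$N_1,\dots,N_{24}$ to reprove Mukai's classification of finite
symplectic automorphism groups. Nikulin \cite{Nik2} (2011) then defined
{\it markings} of a K\"ahlerian K3 surface $X$ by Niemeier lattices.
When the Picard lattice $S_X$ is negative definite, a marking is a
suitably normalized primitive embedding $S_X\subset N_i$.

By \cite[Theorem 13]{Nik2}, for each $i\ne 4,\,10,\,24$ some
K\"ahlerian K3 surface can be marked by $N_i$ only. The same was
conjectured there for $N_4$ and $N_{10}$, whose root lattices are
$A_{24}$ and $2A_{12}$. The proof in \cite{Nik2} chooses a sublattice
$S\subset N_i$ separately for each $i$, checks that it embeds into the
K3 lattice, and excludes the other Niemeier lattices. In six cases the
exclusion uses the roots of $S$. In the other fifteen it also uses a
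classification, partly by computer, of the groups of symmetries of
Niemeier lattices which can act symplectically on K3 surfaces. For the
cases $N_{23}$ and $N_{22}$, see also Taormina and Wendland \cite{TW}
and Budzik et al.\ \cite[Proposition 3.1.4]{BTUWZ}.

Here we choose the orthogonal complement of $S$ instead, and we take
{\it the same complement $K$ for all $i\le 23$.} The lattice $K$ has
rank five and is also the complement of a lattice $T$ of rank three
in $E_8$. Primitive embeddings of $S$ into Niemeier lattices then
correspond to primitive embeddings of $T$ into $E_8$, and a few lines
in coordinates show that there is only one. No Niemeier lattice has to
be excluded individually. We use neither automorphisms of K3 surfaces
nor the general existence theorem for primitive embeddings.

The device of taking a complement in $E_8$ and embedding it into
Niemeier lattices is due to Nishiyama \cite{Nis}, following Kneser
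\cite{Kne}. It is the standard way to list elliptic fibrations of a K3
surface; see \cite{SS}. Regluing of complements was also used by
Nikulin \cite[Sect.~4]{Nik3}, to identify certain Picard lattices of
the same genus. What we add is the choice of $T$ and $K$ and the
application to uniqueness of markings. We know of no earlier proof for
$N_4$ and $N_{10}$.

In Sect.~\ref{sec:gluing}, we state the gluing construction.

In Sect.~\ref{sec:K}, we find $K$ in $E_8$ and in $N_1,\dots,N_{23}$.

In Sect.~\ref{sec:markings}, we translate markings into lattice terms.

In Sect.~\ref{sec:only}, we deduce the result. See
Theorem~\ref{th:only}.

\section{Gluing of even lattices, according to \cite{Nik1}}
\label{sec:gluing}

Lattices are integral and non-degenerate, and $M(n)$ is the lattice
$M$ with its form multiplied by $n$. A sublattice $M\subset L$ is
{\it primitive} if $L\cap(M\otimes\bq)=M$. For an even lattice $M$,
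put $A_M=M^\ast/M$ and $q_M(x+M)=x^2 \bmod 2\bz$.

A {\it gluing} of even lattices $M$ and $K$ is a group isomorphism
$\gamma:A_M\to A_K$ with $q_K\circ\gamma=-q_M$. It defines
\begin{equation}
M\oplus_\gamma K=\{(x,y)\in M^\ast\oplus K^\ast\ |\ \gamma(x+M)=y+K\}.
\label{eq:glue}
\end{equation}

\begin{proposition} {\rm (See \cite[Proposition 1.6.1]{Nik1}.)}

(a) The lattice $M\oplus_\gamma K$ is even and unimodular. In it, $M$
and $K$ are primitive and are the orthogonal complements of each other.

(b) If $M$ is a primitive sublattice of an even unimodular lattice $L$
and $K=M^\perp_L$, then $L=M\oplus_\gamma K$ for a gluing $\gamma$.

(c) Let an isometry $g:K\to K'$ induce $\overline g:A_K\to A_{K'}$.
Then $\id_M\oplus g$ maps $M\oplus_\gamma K$ onto
$M\oplus_{\gamma'}K'$ if and only if $\gamma'=\overline g\gamma$.
\label{prop:glue}
\end{proposition}

Part (c) is immediate from \eqref{eq:glue}. We also use two classical
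facts \cite[Ch.~V]{Ser}. Up to isometry, there is exactly one even
unimodular lattice of signature $(0,8)$, namely $E_8$, and exactly one
of signature $(3,19)$, denoted by $L_{K3}$.

\section{A common primitive sublattice of $E_8$ and Niemeier lattices}
\label{sec:K}

All lattices in this section are negative definite, and {\it roots}
are vectors of square $-2$. Define lattices $T$ and $K$ by their bases:
\begin{gather}
T=[t_1,t_2,t_3],\qquad t_j^2=-4,\quad t_j\cdot t_k=-2\ \ (j\ne k);
\label{eq:T}\\
K=[r_1,r_2,r_3,r_4,v],\qquad r_j\cdot r_k=-2\delta_{jk},\quad
r_j\cdot v=1,\quad v^2=-4.
\label{eq:K}
\end{gather}
Thus $T\cong A_3(2)$. In $K$, the vector $w=2v+r_1+r_2+r_3+r_4$ is
orthogonal to all $r_j$ and has $w^2=-8$, $w\cdot v=-4$.

We use the usual model of $E_8$. It consists of the vectors
$x_1e_1+\dots+x_8e_8$, where $e_j\cdot e_k=-\delta_{jk}$, whose
coordinates lie all in $\bz$ or all in $\frac12+\bz$ and have even sum.

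\begin{proposition}
Up to composition with automorphisms of $E_8$, there is exactly one
primitive embedding $T\to E_8$. It is
\begin{equation}
t_1=2e_1,\quad t_2=e_1+e_2+e_3+e_4,\quad t_3=e_1+e_2+e_5+e_6,
\label{eq:normal}
\end{equation}
and its orthogonal complement is isometric to $K$.
\label{prop:E8}
\end{proposition}

\begin{proof}
Let $G\subset O(E_8)$ be generated by permutations of coordinates and
changes of an even number of signs. Vectors of square $-4$ form three
$G$-orbits, of shapes $(\pm2,0^7)$, $((\pm1)^4,0^4)$ and
$(\pm\frac32,(\pm\frac12)^7)$. The reflection in the root
$(e_1+\dots+e_8)/2$ sends both $2e_1$ and $e_1+e_2+e_3-e_4$ to the
third orbit. So, given a primitive embedding, we may assume $t_1=2e_1$.

By \eqref{eq:T}, we now have $t_2=e_1+u_2$ and $t_3=e_1+u_3$, where
each $u_j$ is a signed sum of three of $e_2,\dots,e_8$, and
$u_2\cdot u_3=-1$. Hence $u_2$ and $u_3$ have one or three indices in
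common. If they have three, the signs agree at exactly two of them,
say $k$ and $l$. Then
$$
(t_1+t_2+t_3)/2=2e_1\pm e_k\pm e_l\in E_8,
$$
contrary to primitivity. So they have one common index, and the signs
agree there. A signed permutation of $e_2,\dots,e_8$ now gives
\eqref{eq:normal}. It can be taken in $G$, since $e_8$ does not occur
in \eqref{eq:normal}.

The embedding \eqref{eq:normal} is primitive. Indeed, if
$x=\sum c_jt_j\in E_8$ with $c_j\in\bq$, then $x_8=0$, so $c_2=x_3$
and $c_3=x_5$ are integers. Then $2c_1e_1\in E_8$ gives $c_1\in\bz$.

Finally, $T^\perp$ consists of the integer vectors with even sum and
$x_1=x_2+x_3+x_4=x_2+x_5+x_6=0$. It has the basis
$$
r_1=e_3-e_4,\quad r_2=e_5-e_6,\quad r_3=e_7-e_8,\quad r_4=e_7+e_8,
$$
$$
v=e_2-e_3-e_5-e_7,
$$
as one sees by subtracting $x_2v$ from $x$. This basis satisfies
\eqref{eq:K}.
\end{proof}

A {\it Niemeier lattice} is an even unimodular lattice of signature
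$(0,24)$. There are $24$ of them; see \cite{Nie} and
\cite[Chs.~16, 18]{CS}. We number them as in \cite{Nik2} and fix a
basis $P(N_i)$ of simple roots in each. We need only the following
information from the list.

The Dynkin diagrams of $N_1$ and $N_4$ are $\ddd_{24}$ and
$\aaa_{24}$. For every other $i\le21$, the diagram has at least two
components, each with at least three vertices. The root lattices of
$N_{22}$ and $N_{23}$ are $12A_2$ and $24A_1$. The quotients
$N_{22}/12A_2\subset(\bz/3\bz)^{12}$ and
$N_{23}/24A_1\subset(\bz/2\bz)^{24}$ are the Golay codes, which contain
words of weight $6$ and $8$ respectively. The Leech lattice $N_{24}$
has no roots.

\begin{proposition}
The lattice $K$ has a primitive embedding into each $N_i$,
$1\le i\le 23$.
\label{prop:Niem}
\end{proposition}

\begin{proof}
We first find {\it simple} roots $r_1,\dots,r_4$ and a vector $v$ in
$N=N_i$ which satisfy \eqref{eq:K}.

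\medskip

{\bf Cases 1--21.} The Dynkin diagram contains two mutually orthogonal
chains $r_1,s,r_2$ and $r_3,s',r_4$ of type $\aaa_3$. Take $v=s+s'$.

\medskip

{\bf Cases 22, 23.} Each non-zero class of $A_2^\ast/A_2$ or
$A_1^\ast/A_1$ contains a vector $r^\ast$ of the basis dual to the
simple roots. Its square is $-2/3$ or $-1/2$ respectively. So a Golay
word of weight $m=6$ or $m=8$ respectively gives a vector
$v=r_1^\ast+\dots+r_m^\ast\in N$ of square $-4$, where
$r_1,\dots,r_m$ are simple roots from distinct components. Keep the
first four of them.

\medskip

In all cases we get $K\subset N$. To prove primitivity, let
$x\in N\cap(K\otimes\bq)$. Since $x\cdot r_j$ and $x\cdot w$ are
integers,
$$
x=\frac{a_1r_1+\dots+a_4r_4}{2}+\frac{bw}{8},\qquad a_j,\,b\in\bz.
$$
Adding $v$ to $x$ increases $b$ by $4$. So, modulo $K$, we may assume
$0\le b\le3$ and $a_j\in\{0,1\}$. Put $a=\sum a_j$. Then
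$$
x^2=-\frac{4a+b^2}{8}\in2\bz,\qquad x\cdot v=\frac{a-b}{2}\in\bz.
$$
The first condition makes $b$ even, and the second then makes $a$
even. Returning to the first, we get $b=0$ and $a\in\{0,4\}$. If $a=4$,
then $x=(r_1+\dots+r_4)/2$ is a root. This is impossible, because roots
have integer coordinates in the basis of simple roots. Hence $x=0$.
\end{proof}

\section{Markings of K\"ahlerian K3 surfaces with negative definite
Picard lattice}
\label{sec:markings}

For a K\"ahlerian K3 surface $X$, we have $H^2(X,\bz)\cong L_{K3}$, and
the Picard lattice $S_X$ consists of the integral classes orthogonal
to $H^{2,0}(X)$. Let $P(X)\subset S_X$ be the set of classes of
non-singular rational curves. All our surfaces will have negative
definite $S_X$. For them, a {\it marking by $N_i$} in the sense of
\cite[Sect.~4]{Nik2} is a primitive embedding $\tau:S_X\to N_i$ with
$\tau(P(X))\subset P(N_i)$.

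We use the surjectivity of the period map \cite{Tod}, \cite{Siu}: if
$\omega\in L_{K3}\otimes\bc$ has $\omega^2=0$ and
$\omega\cdot\overline\omega>0$, then there are a K\"ahlerian K3 surface
$X$ and an isometry $H^2(X,\bz)\cong L_{K3}$ taking $H^{2,0}(X)$ to
$\bc\omega$. The following consequence is standard; compare
\cite[Sect.~4]{Nik2}.

\begin{proposition}
Let $S\subset L_{K3}$ be a primitive negative definite sublattice of
rank $19$. Then $S\cong S_X$ for a K\"ahlerian K3 surface $X$. This
surface can be marked by $N_i$ if and only if $S$ has a primitive
embedding into $N_i$.
\label{prop:K3}
\end{proposition}

\begin{proof}
The space $S^\perp\otimes\br$ is positive definite of dimension $3$.
Choose an orthonormal basis $f_1,f_2,f_3$ such that $\br f_3$ contains
no non-zero rational vector, and put $\omega=f_1+\sqrt{-1}f_2$. If
$x\in L_{K3}$ is orthogonal to $\omega$, its projection to
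$S^\perp\otimes\bq$ lies in $\br f_3$. So the projection is zero and
$x\in S$. Thus a surface $X$ with period $\omega$ has $S_X=S$.

An irreducible curve on $X$ has non-zero class, hence negative square,
so it is non-singular rational by adjunction. By Riemann--Roch, every
root of $S$ is therefore, up to sign, a sum of elements of $P(X)$.
Distinct elements of $P(X)$ have non-negative products, and all of
them are positive on a K\"ahler class. So they are linearly
independent and form a basis of the root system of $S$.

If $S\subset N_i$ is primitive, the roots of $S$ are exactly the roots
of $N_i$ in the subspace $S\otimes\br$. A basis of such a subsystem
extends to a basis of the whole root system
\cite[Ch.~VI, \S1.7, Proposition 24]{Bou}. An element of the Weyl group
moves that basis to $P(N_i)$ and so gives a marking. The converse holds
by definition.
\end{proof}

\section{K3 surfaces marked by only one of the lattices
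$N_1$ --- $N_{23}$}
\label{sec:only}

\begin{theorem}
For every $i=1,\dots,23$, there is a K\"ahlerian K3 surface $X$ which
can be marked by $N_i$ and by no other Niemeier lattice.
\label{th:only}
\end{theorem}

\begin{proof}
Take $K\subset N_i$ from Proposition~\ref{prop:Niem}, and let $S$ be
its orthogonal complement. It is a primitive sublattice of rank $19$.
By Propositions \ref{prop:glue} and \ref{prop:E8},
$$
N_i=S\oplus_\gamma K,\qquad E_8=T\oplus_\beta K
$$
for some gluings $\gamma$ and $\beta$. The isomorphism
$\varphi=\gamma^{-1}\beta:A_T\to A_S$ satisfies $q_S\circ\varphi=q_T$.
So $\varphi$ is a gluing of $T(-1)$ and $S$. The even unimodular
lattice $T(-1)\oplus_\varphi S$ has signature $(3,19)$, hence it is
$L_{K3}$. Proposition~\ref{prop:K3} gives a surface $X$ with
$S_X\cong S$ which can be marked by $N_i$.

Suppose that $X$ is marked by a Niemeier lattice $N'$, and write
$N'=S\oplus_{\gamma'}K'$. Then
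$$
E'=T\oplus_{\gamma'\varphi}K'
$$
is even unimodular of signature $(0,8)$. So it is isometric to $E_8$,
and it contains $T$ primitively. By Proposition~\ref{prop:E8}, some
isometry $E_8\to E'$ is the identity on $T$. It restricts to an
isometry $g:K\to K'$, and Proposition~\ref{prop:glue}(c) gives
$$
\overline g\beta=\gamma'\varphi=\gamma'\gamma^{-1}\beta .
$$
Thus $\overline g\gamma=\gamma'$, and $\id_S\oplus g$ is an isometry of
$N_i$ onto $N'$.
\end{proof}

The proof shows that even the primitive embedding $S_X\to N_i$ is
unique up to automorphisms of $N_i$.

\medskip

{\bf Example.} For $N_4$, take the two chains at the vertices $1,2,3$
and $5,6,7$ of $\aaa_{24}$. The roots orthogonal to $K$ form the system
$\aaa_{16}$, so the curves on $X$ form a chain of sixteen rational
curves. For $N_{10}$, take the first three vertices of each
$\aaa_{12}$. The curves on $X$ then form the diagram $2\aaa_8$.

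\medskip

The list in Theorem~\ref{th:only} is complete. As noted in
\cite[Sect.~4]{Nik2}, an argument of Kond\=o \cite{Kon} gives every
K\"ahlerian K3 surface a marking by a Niemeier lattice with roots. So
no surface is marked by the Leech lattice alone.

\end{document}
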